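# Undecidability of the Equational Theories of Conway Semirings and Iteration Semirings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear block diagrams are simplified by a few rules for splitting signals, adding signals and closing feedback loops. Algebraically, these rules are the axioms of Conway semirings. Adding Conway's group identities gives iteration semirings. Neighbouring equational theories, such as those of Conway theories and of Kleene algebras, are decidable. To our knowledge, the question has remained open for these two.

We prove that both are undecidable, and $\Sigma^0_1$-complete, already in two variables. For Conway semirings, undecidability persists when every loop is guarded and the two sides are known to denote the same power series. No finite set of further valid guarded equations removes it. The proof translates diagrams by eliminating named wires in any order, and then controls all derivations between the resulting terms by a single invariant.

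## 1 Introduction

Control theory, automata theory and program analysis share one method of calculation. A system is drawn as a diagram with feedback, and its wires are removed one at a time until a single expression remains. For linear systems the expression is built from sum, product and a star that represents a loop. The laws behind the method are those of semirings, together with two identities of Conway [8]:

$$(x+y)^*=(x^*y)^*x^*,\qquad\qquad (xy)^*=1+x(yx)^*y .$$

Their models are the *Conway semirings*. Those that also satisfy one identity for each finite group are the *iteration semirings* [4, 5].

Preoteasa, Dragomir and Tripakis [15] studied the translation of block diagrams into terms. Their algorithm works with named wires and may compose blocks in any order. One invariant shows that all its runs on a diagram give equivalent terms. Here we take up a question they do not consider: given two *different* linear diagrams, can one decide whether their terms are provably equal? This is the decision problem for the equational theory of Conway semirings.

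The known results would suggest a positive answer. The theory is decidable if diagrams may split signals but not add them [1]. It is also decidable for iteration semirings after three further identities are imposed [5]. The difficulty is that the free Conway semirings and free iteration semirings have no known concrete description, so there is no normal form to compare.

Our proof works at two levels. Determinacy of the translation, presented in the style of [15], lets us specify hard instances as diagrams, and calculate with whichever elimination order is convenient. We then regard a derivation as a nondeterministic process too, and find a quantity that all its steps preserve.

Our results are as follows.

1. We construct Conway semirings that record the growth of coefficients up to a bounded rescaling, and we prove that they satisfy a prescribed family of group identities.
2. We prove that the equational theories of Conway semirings, of iteration semirings, and of every variety between them are undecidable.
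3. We deduce that equality of morphisms in traced monoidal categories with biproducts is undecidable.
4. We prove that it is undecidable whether a *valid guarded* equation follows from Conway's two identities, even after finitely many valid guarded equations are added as axioms.

## 2 Related Work

Conway [8] introduced the two identities and the group identities. Krob [13] proved that, in the idempotent setting, they axiomatize regular languages. Kozen [12] gave a finite axiomatization by implications. Bloom and Ésik [4] developed the general theory. The corresponding algebra of diagrams is due to Căzănescu and Ştefănescu [18].

Two results are closest to ours. Bernátsky and Ésik [1] described the free Conway *theories*, which have no addition, and proved their equational theory decidable. Bloom and Ésik [5] proved that valid guarded equations hold in all iteration semirings. They also showed that three more identities about $1^*$ axiomatize rational series over $\mathbb N\cup\{\infty\}$, whose equality is decidable. Neither result settles the two varieties studied here.

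Several undecidability results supply parts of our construction.

- Encoding the infinite Post correspondence problem by contractions comes from Blondel and Canterini's work on isolated thresholds of probabilistic automata [2].
- Amplifying a ratio by repeating a word with a separator is used by Blondel and Tsitsiklis [3].
- Chistikov, Kiefer, Murawski and Purser [6] proved that it is undecidable whether one weighted automaton is bounded by a constant multiple of another.
- Krob [14] proved equality of tropical rational series undecidable.

These results concern the values of series, and they do not directly apply to derivability. Indeed, all our equations are true for series over $\mathbb N\cup\{\infty\}$.

Our models extend the initial iteration semiring of [4], whose elements are $0,1,2,\dots,1^*,(1^*)^2,\dots,1^{**}$. Comparison up to rescaling is in the spirit of Colcombet's cost functions [7]. Using a prime to separate cyclic identities goes back to Conway [8].

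## 3 Preliminaries

### 3.1 Expressions and Power Series

*Expressions* are built from letters, $0$ and $1$ by sum, product and star. The *constant term* of an expression is obtained by replacing each letter by $0$ and each starred subexpression by $1$. An expression is *guarded* if every subexpression to which a star is applied has constant term $0$. If letters stand for blocks with a delay, this says that there are no algebraic loops.

A guarded expression $e$ denotes a power series $[\![e]\!]$ in noncommuting letters, with natural coefficients. An equation between guarded expressions is *valid* if both sides denote the same series. Validity is decidable [17].

Let $\mathbb A$ be the semiring of series with coefficients in $[0,\infty]$, where $0\cdot\infty=0$, ordered coefficientwise. We write $s(w)$ for the coefficient of a word $w$, and $s^\circ=\sum_{n\ge0}s^n$. The operation $\circ$ is monotone and satisfies Conway's two identities.

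### 3.2 Conway Semirings and Iteration Semirings

We name the two identities

$$\text{(C1)}\quad (x+y)^*=(x^*y)^*x^*,\qquad\qquad\text{(C2)}\quad (xy)^*=1+x(yx)^*y .$$

We write $e\equiv e'$ if $e=e'$ follows from these and the semiring axioms. By (C2),

$$x^*\equiv 1+xx^*\equiv 1+x^*x .$$

We write $e\preceq e'$ if $e+d\equiv e'$ for some expression $d$. This relation is transitive, and sums and products preserve it.

The star of a square matrix is defined recursively. If $a$ is a single entry and $N=B+ca^*r$, then

$$\begin{pmatrix}a&r\\ c&B\end{pmatrix}^{*}=\begin{pmatrix}a^*+a^*rN^*ca^*&a^*rN^*\\ N^*ca^*&N^*\end{pmatrix}.\tag{1}$$

Over $\mathbb A$ with the operation $\circ$, this formula computes the sum of all powers of the matrix.

**Fact 1** ([8]; [4, Chapter 9]). *The $n\times n$ matrices over a Conway semiring form a Conway semiring. Their star commutes with simultaneous permutations of rows and columns.*

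Let $\Gamma$ be a finite group with neutral element $\iota$. Take a variable $x_i$ for each $i\in\Gamma$, and put $M_{ij}=x_{i^{-1}j}$. The *group identity* of $\Gamma$ is

$$\sum_{j\in\Gamma}(M^*)_{\iota j}=\Big(\sum_{i\in\Gamma}x_i\Big)^* .$$

An *iteration semiring* is a Conway semiring that satisfies all group identities [5, 9].

### 3.3 The Infinite Post Correspondence Problem

An *instance* consists of a finite alphabet $\Delta$ and two morphisms $h_1,h_2:\Delta^*\to\{0,2\}^*$ that send letters to nonempty words. A *solution* is an infinite word with the same image under both morphisms.

**Fact 2** (Ruohonen [16]; Finkel [10]). *The set of instances with no solution is undecidable, and is $\Sigma^0_1$-complete.*

## 4 Overview of the Reduction

We begin with an informal example. A single wire with a loop labelled $t$ translates to $Y=t^*$. Unrolling the loop into a cycle of two wires gives $X=(1+t)(tt)^*$. Both expressions denote $1+t+t^2+\cdots$, but Conway's identities do not prove them equal.

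Now add $R=YtX$ to each of them. We have $X\equiv1+tX$ and $Y\equiv1+Yt$, so expanding $YX$ in two ways gives

$$R+X\equiv YX\equiv R+Y .$$

A path in $R$ stays in the short loop for some time and then moves to the long loop. The derivation shifts this moment by one step, which consumes a path of $X$ at one end and releases a path of $Y$ at the other.

A finite derivation should only be able to shift the moment by a bounded amount. We therefore expect the equation

$$GR+FX=GR+FY\tag{2}$$

to be derivable only if the coefficients of $F$ are at most a constant times those of $G$. Section 6 supplies the invariant that makes this precise.

In Section 7 we construct $F$ and $G$ from a Post instance. If the instance has a solution, the ratio of their coefficients is unbounded. If it has none, a finite unfolding of the diagram splits $F$ into pieces that each fit provably inside $G$, and (2) follows.

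For iteration semirings the expressions $X$ and $Y$ above are provably equal. There we use the relation $1^*+1\equiv1^*$ instead.

## 5 The Translation Algorithm and its Determinacy

**Definition 1.** A *linear diagram* consists of a finite set $W$ of named wires, a $W\times W$ matrix $A$, a row $\alpha$, a column $b$ and a direct term $d$. The entries are expressions, or elements of a Conway semiring.

**Algorithm 1.** While $W$ is nonempty, choose any $v\in W$, remove it, and perform the following updates for all remaining $i,j$:

$$\begin{aligned}
A_{ij}&:=A_{ij}+A_{iv}A_{vv}^*A_{vj}, &\qquad b_i&:=b_i+A_{iv}A_{vv}^*b_v,\\
\alpha_j&:=\alpha_j+\alpha_vA_{vv}^*A_{vj}, & d&:=d+\alpha_vA_{vv}^*b_v .
\end{aligned}$$

Return $d$.

The next theorem is the linear counterpart of the determinacy theorem of [15]. It is a standard consequence of Fact 1.

**Theorem 1.** *In a Conway semiring, every run of Algorithm 1 returns the value that $d+\alpha A^*b$ had at the start.*

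*Proof.* We take the value of $d+\alpha A^*b$ as the invariant. By Fact 1 we may assume that the chosen wire $v$ comes first. Write $A$ as in (1), and let $\bar\alpha$ and $\bar b$ be the remaining parts of $\alpha$ and $b$. Multiplying out (1) gives

$$d+\alpha A^*b=(d+\alpha_va^*b_v)+(\bar\alpha+\alpha_va^*r)\,N^*\,(\bar b+ca^*b_v).$$

The right side is the invariant after the update. Each step removes a wire, and when none remains the invariant equals $d$. ∎

If all entries are guarded and those of $A$ have constant term $0$, every step preserves these properties. The result is then guarded.

## 6 An Algebra of Scaled Series

Fix an alphabet and an integer $p\ge1$. We will interpret $1^*$ as a large parameter $\lambda$, and disregard multiplication of $\lambda$ by a constant. The constant must be the same for all words.

### 6.1 Operations of the Algebra

**Definition 2.** A *scaled series* $a$ consists of a family $(a_\lambda)_{\lambda\ge2}$ in $\mathbb A$, nondecreasing in the real parameter $\lambda$, and a *residue* $\rho(a)\in\mathbb Z/p\mathbb Z$. It must be of one of three kinds:

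- *small*: $a_\lambda(\varepsilon)=0$ for all $\lambda$;
- *critical*: $a_\lambda(\varepsilon)=1$ for all $\lambda$;
- *large*: $a_\lambda(\varepsilon)\ge2$ for all $\lambda$.

The residue must be $0$ unless $a$ is critical.

Sums and products are taken separately for each $\lambda$. The residue of $a+b$, or of $ab$, is $\rho(a)+\rho(b)$ if the result is critical, and $0$ otherwise.

A sum is critical exactly when one summand is critical and the other is small. A product is critical exactly when both factors are. It follows that the residues obey the semiring laws. The zero and the unit are the constant families $0$ and $1$, with residue $0$.

The star $a^*$ always has residue $0$. If $a$ is not critical, put $(a^*)_\lambda=(a_\lambda)^\circ$. If $a$ is critical, write $a_\lambda=1+u_\lambda$ with $u_\lambda(\varepsilon)=0$, and put

$$(a^*)_\lambda=\mu\,(\mu u_\lambda)^\circ,\qquad\text{where }\ \mu=\begin{cases}\lambda&\text{if }\rho(a)=0,\\ \lambda^2&\text{otherwise.}\end{cases}\tag{3}$$

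The star of a small element is critical, and every other star is large.

There is a second form of (3). Let $\theta=\mu/(\mu+1)$, so that $\theta^\circ=\mu+1$ and $\theta^\circ\theta=\mu$. Applying (C1) in $\mathbb A$ to $\theta+\theta u_\lambda$ gives

$$(a^*)_\lambda=\theta\,(\theta a_\lambda)^\circ .\tag{4}$$

**Definition 3.** We write $a\approx b$ if $\rho(a)=\rho(b)$ and there is a constant $C\ge1$ such that $a_\lambda\le b_{C\lambda}$ and $b_\lambda\le a_{C\lambda}$ for all $\lambda$.

**Lemma 1.** *The relation $\approx$ is a congruence for sum, product and star.*

*Proof.* For transitivity, multiply the constants. For sum and product, take the larger constant and use monotonicity in $\lambda$.

Equivalent elements have the same kind and residue, so the same clause defines their stars. Each clause is monotone in the series and in $\lambda$. Hence $a_\lambda\le b_{C\lambda}$ implies $(a^*)_\lambda\le(b^*)_{C\lambda}$. ∎

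Let $S_p$ be the quotient by $\approx$.

**Lemma 2.** *Let $a$ be critical, with $u_\lambda$ and $\mu$ as in (3). If $b$ is a scaled series with*

$$\mu(\mu u_\lambda)^\circ\le b_\lambda\le2\mu(2\mu u_\lambda)^\circ\qquad\text{for all }\lambda,$$

*then $b\approx a^*$.*

*Proof.* Both elements are large, so both have residue $0$. Doubling $\lambda$ at least doubles $\mu$ and does not decrease $u_\lambda$. Thus $(a^*)_\lambda\le b_\lambda\le(a^*)_{2\lambda}$. ∎

### 6.2 Conway's Identities

**Theorem 2.** *$S_p$ is a Conway semiring.*

*Proof.* In each identity, the two sides are either both large or both critical with residue $0$. So only the families need to be compared. We omit the index $\lambda$.

*Identity (C2).* The products $ab$ and $ba$ have the same kind and residue. If they are not critical, (C2) holds exactly, because it holds for $\circ$. If they are critical, then

$$\begin{aligned}
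&1+a(ba)^*b\\
=\;&\qquad\{\text{formula (4)}\}\\
&1+\theta a\,(b\,\theta a)^\circ\, b\\
=\;&\qquad\{\text{(C2) in }\mathbb A\}\\
&(\theta ab)^\circ\\
=\;&\qquad\{\text{formula (4)}\}\\
&(1+1/\mu)\,(ab)^* .
\end{aligned}$$

Lemma 2 applies.

*Identity (C1).* There are four cases.

(i) Neither $a$ nor $b$ is critical. Then $a+b$ and $a^*b$ are not critical either. All stars are computed by $\circ$, and (C1) holds exactly.

(ii) $a=1+u$ is critical and $b$ is small. Then $a+b$ is critical with the residue of $a$, and $a^*b$ is small. By (C1) in $\mathbb A$,

$$(a+b)^*=\mu(\mu u+\mu b)^\circ=\big(\mu(\mu u)^\circ b\big)^\circ\,\mu(\mu u)^\circ=(a^*b)^*a^* .$$

(iii) $a$ is small and $b=1+u$ is critical. Then $a+b=1+(a+u)$ and $a^*b=1+a^\circ(a+u)$ are both critical, with the residue of $b$. By (C1) in $\mathbb A$,

$$(a^*b)^*a^*=\mu\big(a^\circ\mu(a+u)\big)^\circ a^\circ=\mu\big(a+\mu(a+u)\big)^\circ .$$

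This lies between $\mu(\mu(a+u))^\circ$ and $2\mu(2\mu(a+u))^\circ$. Apply Lemma 2 to $a+b$.

(iv) One of $a,b$ is critical and neither is small. Then $a+b$ and $a^*b$ are large. The star of a large element has only the coefficients $0$ and $\infty$, so the same is true of both sides of (C1). In every clause of the definition, the support of a star is the Kleene star of the support. Since (C1) holds for languages, the two sides have the same support, and so they are equal. ∎

### 6.3 The Group Identities

**Theorem 3.** *$S_p$ satisfies the group identity of every finite group whose order is coprime to $p$. In particular, $S_1$ is an iteration semiring.*

*Proof.* Let $\Gamma$ be such a group, let $a_i$ be scaled series for $i\in\Gamma$, and put $M_{ij}=a_{i^{-1}j}$. Write $a_i=c_i+u_i$, where $c_i$ keeps the constant terms and the residue, and $u_i$ is small. Decompose $M=L+P$ accordingly, and put $c=\sum_i c_i$ and $u=\sum_i u_i$.

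Choose representatives $k_j$ of the entries $(L^*)_{\iota j}$, and let $k=\sum_jk_j$. We first prove

$$k\approx c^* .\tag{5}$$

Consider the diagram with matrix $L$, with $\alpha$ the unit row at $\iota$, with $b$ the all-ones column, and with $d=0$. By Theorems 1 and 2, every run of Algorithm 1 on this diagram returns $k$ up to $\approx$. We choose the run according to the kind of $c$.

*If $c$ is small*, then $L=0$, and $k\approx1=c^*$.

*If $c$ is critical*, exactly one $c_i$ is nonzero, and it equals $c$. Let $m$ be the order of this $i$. The diagram is a disjoint union of cycles of length $m$.

First eliminate the wires outside the cycle through $\iota$, which changes nothing on that cycle. Then eliminate $i^{m-1},\dots,i,\iota$ in this order. The result is

$$(c^m)^*(1+c+\dots+c^{m-1}).$$

Since $m$ is coprime to $p$, the residue $m\rho(c)$ is zero exactly when $\rho(c)$ is zero. The stars of $c^m$ and $c$ therefore use the same $\mu$. The result is the family $m\mu$, which is equivalent to $\mu=c^*$.

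*If $c$ is large*, then some $c_i$ is large, or at least two of them are nonzero. Eliminate $\iota$ last.

Every star is at least $1$. By induction on the steps, each current entry $(i,j)$ is therefore at least the total $L$-weight of the paths from $i$ to $j$ whose inner wires are distinct and already eliminated. Each nonzero $c_i$ gives a cycle $\iota,i,i^2,\dots,\iota$ whose weight is a positive power of $c_i$. Different $i$ give different cycles.

Hence the loop at $\iota$ is large just before the last step. At that point $\alpha_\iota=1$ and $b_\iota\ge1$, so the run returns $\infty=c^*$. This proves (5).

Left multiplication by a group element permutes the wires and fixes $L$. By Fact 1, the matrix $K_{ij}=k_{i^{-1}j}$ therefore represents $L^*$. Every row of $K$ sums to $k$, and every row of $P$ sums to $u$. Again by Fact 1, the matrix $(KP)^*K$ represents $M^*$.

All entries of $KP$ are small, so (1) applies the star only to small elements. Thus $(KP)^*=\sum_n(KP)^n$ for each $\lambda$, and every row of $(KP)^*K$ sums to $(ku)^\circ k$. Finally, by (5) and (C1),

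$$(ku)^*k\approx(c^*u)^*c^*\approx(c+u)^* .$$

The residues agree as well. If $c$ is not small, both sides of the group identity are large. If $c$ is small, every residue in the calculation is $0$. ∎

Theorems 2 and 3 give the invariant we need. Any derivation from (C1), (C2) and group identities of order coprime to $p$ preserves the value in $S_p$.

## 7 Encoding a Post Instance as a Diagram

### 7.1 The Two Expressions

Fix an instance $(\Delta,h_1,h_2)$. For $s\in\{0,2\}^*$ define

$$J_s(q)=(0.s)_3+3^{-|s|}q .$$

Then $J_{ss'}=J_s\circ J_{s'}$. The sets $J_s([0,1])$ are the closed intervals of the Cantor construction. Two of them are nested if one word is a prefix of the other, and disjoint otherwise.

For $w\in\Delta^*$ define an affine map of the unit square into itself, and an affine function on the square, by

$$T_w(q_1,q_2)=\big(J_{h_1(w)}(q_1),\,J_{h_2(w)}(q_2)\big),\qquad \ell(q_1,q_2)=q_1-q_2 .$$

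Note that $T_{ww'}=T_w\circ T_{w'}$.

Let $Q=\{0,1\}^2$ be the set of corners. For $c=(c_1,c_2)\in Q$ put

$$\pi_c(q_1,q_2)=\prod_{k=1}^2 q_k^{c_k}(1-q_k)^{1-c_k}.$$

These functions are nonnegative on the square, and every affine function $\psi$ satisfies $\psi=\sum_c\psi(c)\,\pi_c$.

Let $D=9^n$, where $n$ is the greatest length of the image of a letter. For $a\in\Delta$, the matrix

$$P_a(c,c')=D\,\pi_c(T_a(c'))$$

has natural entries. Write $[\psi]$ for the row $(\psi(c))_{c\in Q}$. For affine $\psi$ we have

$$[\psi]\,P_a=D\,[\psi\circ T_a].\tag{6}$$

Our diagrams have the sixteen wires $Q\times Q$. Using the Kronecker product, put

$$M_a=P_a\otimes P_a,\qquad \alpha'=[1]\otimes[1],\qquad v=[\ell]\otimes[\ell],\qquad \alpha=\alpha'-v .$$

The entries of $\alpha$ lie in $\{0,1,2\}$. Let $\beta$ be the column with entry $1$ at the wires $(c,c)$ and $0$ elsewhere. Let $M_w$ be the product of the $M_a$ along $w$. By (6),

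$$\alpha'M_w=D^{2|w|}\alpha',\qquad (vM_w)(c,c')=D^{2|w|}\,\ell(T_wc)\,\ell(T_wc').\tag{7}$$

Let $A=\sum_{a\in\Delta}a\,M_a$, a matrix of expressions. Run Algorithm 1, in any order, with matrix $A$, column $\beta$ and direct term $0$. Let $f$ be the result for the row $\alpha$, and $g$ the result for the row $\alpha'$. Both are guarded. By Theorem 1 and (7),

$$[\![g]\!](w)=4D^{2|w|},\qquad [\![f]\!](w)=D^{2|w|}\Big(4-\sum_{c\in Q}\ell(T_wc)^2\Big).\tag{8}$$

With a fresh letter $z$, define the guarded expressions

$$F=(fz)^*(fz)^*,\qquad G=(gz)^* .$$

### 7.2 Instances with a Solution

**Lemma 3.** *If the instance has a solution, there is no constant $C$ such that $[\![F]\!]\le C[\![G]\!]$.*

*Proof.* Let $w$ be the prefix of length $k\ge1$ of a solution. One of $h_1(w),h_2(w)$ is a prefix of the other, and both have length at least $k$. Both coordinates of $T_w$ therefore take values in one interval of length at most $3^{-k}$. Hence $|\ell\circ T_w|\le3^{-k}$ on the square.

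Put $m=9^k$. By (8), $[\![f]\!](w)\ge(1-1/m)\,[\![g]\!](w)$. At the word $(wz)^m$, the coefficient of $F$ is $(m+1)[\![f]\!](w)^m$ and that of $G$ is $[\![g]\!](w)^m$. Their ratio is at least

$$(m+1)(1-1/m)^m\ge(m+1)/4,$$

which is unbounded as $k$ grows. ∎

### 7.3 Instances without a Solution

**Lemma 4.** *If the instance has no solution, then $F\equiv E_1+\dots+E_N$ for some expressions with $E_i\preceq G$.*

*Proof.* Consider the words $w$ for which one of $h_1(w),h_2(w)$ is a prefix of the other. They form a finitely branching tree, and an infinite branch would be a solution. By König's lemma, for some $r$ the tree has no word of length $r$.

If $|w|=r$, the two intervals of $w$ are disjoint. So $\ell\circ T_w$ has a constant nonzero sign on the square. By (7), every entry of $vM_w$ is then a positive integer.

For every $w$, the number $vM_w\beta=D^{2|w|}\sum_c\ell(T_wc)^2$ is also a positive integer, because $\ell\circ T_w$ takes different values at $(0,0)$ and $(1,0)$.

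Let $\xi=A^*\beta$. By Theorem 1, $f\equiv\alpha\xi$ and $g\equiv\alpha'\xi$. By Fact 1, $\xi\equiv\beta+A\xi$. Unfolding $r$ times gives

$$\xi\equiv\sum_{|w|<r}w\,M_w\beta+\sum_{|w|=r}w\,M_w\,\xi .$$

Thus $f$ and $g$ are provably equal to combinations, with natural coefficients, of one finite list $e_1,\dots,e_s$. The list consists of the words $w$ with $|w|<r$ and the expressions $w\xi_j$ with $|w|=r$.

The coefficients in $g$ exceed those in $f$ by the numbers $vM_w\beta$ and $(vM_w)_j$, all of which are positive. Hence there is an expression $d$ such that

$$g\equiv f+d,\qquad e_i\preceq d\ \text{ for all } i .$$

Put $\varphi=fz$. By (C1) and $1+x\preceq x^*$,

$$\varphi^*+\varphi^*dz\,\varphi^*\ \preceq\ (\varphi^*dz)^*\varphi^*\ \equiv\ (\varphi+dz)^*\ \equiv\ G .$$

On the other hand,

$$F\equiv\varphi^*(1+\varphi\varphi^*)\equiv\varphi^*+\varphi^*fz\,\varphi^* .$$

Expand $f$ as a sum of the $e_i$, with repetitions. This writes $F$ as $\varphi^*$ plus finitely many expressions $\varphi^*e_iz\varphi^*$. We have $\varphi^*\preceq G$ and $\varphi^*e_iz\varphi^*\preceq\varphi^*dz\varphi^*\preceq G$. ∎

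**Lemma 5.** *Suppose the instance has no solution and $R+X\equiv R+Y$. Then $GR+FX\equiv GR+FY$.*

*Proof.* If $E+H\equiv G$, then

$$GR+EX\equiv HR+E(R+X)\equiv HR+E(R+Y)\equiv GR+EY .$$

Apply this to the summands $E_1,\dots,E_N$ of Lemma 4, one after another. ∎

### 7.4 Reduction to Two Letters

Replace the $i$-th letter of $\Delta$ by $x^iy$, for $i\ge1$, and replace $z$ by $y$. The expressions remain guarded. Lemma 4, and with it Lemma 5, still holds because derivations are closed under substitution. Lemma 3 still holds because these words form a prefix code.

From now on, $F$ and $G$ are expressions in $x,y$, and $S_p$ is formed over this alphabet. We interpret $x$ and $y$ by the corresponding constant families. Evaluating $F$ and $G$ then stars only small elements, so their values are the constant families $[\![F]\!]$ and $[\![G]\!]$.

## 8 Proving Undecidability for Conway and Iteration Semirings

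**Theorem 4.** *Every class of Conway semirings that contains $S_1$ has an undecidable equational theory, even in two variables. This includes every variety between the iteration semirings and the Conway semirings. The equational theories of these two varieties are $\Sigma^0_1$-complete.*

*Proof.* From a Post instance we compute the equation

$$G\,1^*+F=G\,1^* .\tag{9}$$

Suppose the instance has no solution. Lemma 5 applies with $R=1^*$, $X=1$ and $Y=0$. Hence (9) holds in every Conway semiring.

Suppose it has a solution. In $S_1$ the value of $1^*$ is the family $\lambda$. If (9) held in $S_1$, some constant $C$ would satisfy

$$\lambda[\![G]\!]+[\![F]\!]\le C\lambda[\![G]\!]\qquad\text{for all }\lambda\ge2 .$$

Taking $\lambda=2$ contradicts Lemma 3. So (9) fails in $S_1$.

Thus (9) holds throughout the class exactly when the instance has no solution. By Theorem 3, $S_1$ is an iteration semiring. Both named varieties have decidable sets of axioms, so their equational theories are recursively enumerable. Fact 2 completes the proof. ∎

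The theorem can be restated for diagrams. Consider traced monoidal categories whose monoidal product is a biproduct. These are the models of block diagrams in which every block is linear with respect to splitting and adding.

In such a category, the endomorphisms of an object form a Conway semiring, with star defined by feedback. Conversely, every Conway semiring arises in this way from its category of matrices ([4, Chapter 9], together with [11]). An equation between expressions therefore holds in all these categories exactly when it holds in all Conway semirings.

**Corollary 1.** *It is undecidable whether two morphism terms are equal in all traced monoidal categories with biproducts.*

## 9 Proving Undecidability without Algebraic Loops

Equation (9) contains the unguarded loop $1^*$. For iteration semirings this cannot be avoided, by the following result.

**Fact 3** (Bloom and Ésik [5]). *Every valid guarded equation holds in every iteration semiring.*

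For Conway semirings it can be avoided.

**Theorem 5.** *Let $p$ be a prime, and let $\mathcal V$ be a class of Conway semirings that contains $S_p$. It is undecidable whether a given valid guarded equation in three variables holds throughout $\mathcal V$.*

*Proof.* Take a third letter $t$ and put

$$X=(1+t+\dots+t^{p-1})(t^p)^*,\qquad Y=t^*,\qquad R=YtX .$$

Consider equation (2), namely $GR+FX=GR+FY$. It is guarded. It is valid for every instance, because $[\![X]\!]=[\![Y]\!]$.

Suppose the instance has no solution. From $(t^p)^*\equiv1+t^p(t^p)^*$ we get $X\equiv1+tX$. Also $Y\equiv1+Yt$. Therefore

$$X+R\equiv(1+Yt)X\equiv YX\equiv Y(1+tX)\equiv Y+R .$$

By Lemma 5, equation (2) holds in every Conway semiring.

Suppose the instance has a solution. In $S_p$, interpret $t$ as the constant family $1$ with residue $1$. Then $t^p$ has residue $0$. By (3), the values of $X$, $Y$ and $R$ are $p\lambda$, $\lambda^2$ and $p\lambda^3$ respectively.

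If (2) held in $S_p$, some constant $C\ge1$ would satisfy

$$p\lambda^3[\![G]\!]+\lambda^2[\![F]\!]\ \le\ pC^3\lambda^3[\![G]\!]+pC\lambda[\![F]\!]\qquad\text{for all }\lambda\ge2 .$$

All coefficients are finite, so we may subtract. For $\lambda=2pC$ we obtain $[\![F]\!]\le4p^2C^4[\![G]\!]$, which contradicts Lemma 3. The theorem now follows from Fact 2. ∎

**Corollary 2.** *Let $\mathcal E$ be any finite, possibly empty, set of valid guarded equations. It is undecidable whether a valid guarded equation follows from $\mathcal E$ and the axioms of Conway semirings.*

*Proof.* By Fact 3 and the completeness of equational logic, $\mathcal E$ follows from the axioms of Conway semirings and finitely many group identities. Choose a prime $p$ that divides the order of none of these groups. By Theorems 2 and 3, $S_p$ is a Conway semiring that satisfies $\mathcal E$. Apply Theorem 5 to the class of all such semirings. ∎

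## 10 Conclusions and Future Work

Conway's two identities suffice to make all translations of one linear diagram agree. We have shown that no algorithm can tell when they make the translations of two diagrams agree. This remains so when all group identities are added. With only finitely many of them, it remains so even for guarded diagrams known to have the same behaviour. In particular, the size of a shortest derivation from Conway's identities has no computable bound in terms of the equation.

Our invariant counts paths, so it says nothing about *idempotent* Conway semirings, where $1+1=1$. We also leave open the case of a single variable. Finally, Theorem 5 and Fact 3 do not cover guarded equations under an incomplete set of group identities in which every prime divides some group order.
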